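\documentclass[twocolumn,pre,aps,nofootinbib,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Rigorous bounds on the critical exponents of a 3D mixture of two Ising magnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations at two compositions and perturbative field theory place the random mixture of two Ising magnets in the 3D diluted Ising universality class. We obtain nonperturbative results for every concentration $0<c<1$ and every spin-length ratio $s\neq1$, dilution included. Suppose that the ferromagnetic interaction has a tail $r^{-3-\sigma}$ of arbitrarily small amplitude, with $3/2<\sigma<3$. We prove that the transition is continuous and that $\eta\geq2-\sigma$, $\delta\leq(3+\sigma)/(3-\sigma)$ and $\beta_m\geq1-\sigma/3$, where $\beta_m$ is the order-parameter exponent. At $\sigma=2$, where the tail is expected to be irrelevant, this gives $\eta\geq0$, $\delta\leq5$ and $\beta_m\geq1/3$. The numerical values for the diluted class are $0.036$, $4.79$ and $0.354$, and the last bound excludes the pure Ising value $0.3264$. Without a tail, and in particular for nearest-neighbor interactions, we prove that $\beta_m(\delta+1)\geq2$ and that the cumulant measuring the lack of self-averaging stays bounded.
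\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Frozen randomness in a magnet can change its critical exponents. The Harris criterion~\cite{Harris74} predicts such a change for uniaxial magnets in three dimensions, and simulations of diluted Ising models have determined the new exponents accurately~\cite{Ballesteros98,Hasenbusch07}.

Vacancies should not be necessary for this effect. Dudka \textit{et al.}~\cite{Dudka23} showed that a mixture of Ising spins of two lengths has a replica Hamiltonian of the same symmetry as the diluted model. Ruiz-Lorenzo, Dudka, Krasnytska and Holovatch~\cite{RDKH} then simulated the mixture at $(s,c)=(1.7,0.53)$ and $(3,0.796)$, and reported agreement with the diluted class, see Table~\ref{table}. This evidence rests on resummed series and on lattices of side at most $64$. It covers two points of the $(s,c)$ plane, one of which has large corrections to scaling.

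Much less has been proved. Chayes, Chayes, Fisher and Spencer~\cite{CCFS} established $\nu\geq2/d$ for disordered ferromagnets, with suitably defined correlation lengths. This does not show that the magnetization vanishes at the transition. For the pure 3D model, continuity is a theorem of Aizenman, Duminil-Copin and Sidoravicius~\cite{ADS}, and Pei~\cite{Pei} recently bounded the critical isotherm by a power of the field, with an exponent below $10^{-5}$. Both proofs use the infrared bound~\cite{FSS}, which comes from reflection positivity and is not available with quenched disorder. The continuity theorem of Wu and Yang~\cite{WuYang} concerns homogeneous random-cluster models with $1<q<2$.

The earlier results closest to ours concern long-range percolation. There, Berger~\cite{Berger} proved continuity, and Hutchcroft~\cite{Hutchcroft} proved power-law bounds that include the analog of $\eta\geq2-\sigma$. We follow them in drawing the estimates from a power-law tail of the interaction.

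\begin{table*}[t]
\caption{Critical exponents in three dimensions. In the first row, $\delta$ and $\beta_m$ follow from the published $\nu=0.678(2)$ and $\eta$ by the scaling relations. The last three rows hold for all $0<c<1$, all $s\neq1$ and any positive amplitude of the tail $r^{-3-\sigma}$.}
\label{table}
\begin{tabular}{|l|c|c|c|}
\hline
 & $\eta$ & $\delta$ & $\beta_m$\\
\hline\hline
Monte Carlo, mixture with $s=1.7$, $c=0.53$~\cite{RDKH} & 0.033(7) & 4.81(4) & 0.350(3)\\
Monte Carlo, diluted Ising model~\cite{Hasenbusch07} & 0.036(1) & 4.79(1) & 0.354(1)\\
Conformal bootstrap, pure Ising model~\cite{Kos} & 0.036298(2) & 4.78984(1) & 0.326419(3)\\
\hline
Theorem~\ref{main}, $3/2<\sigma<3$ & $\geq2-\sigma$ & $\leq(3+\sigma)/(3-\sigma)$ & $\geq1-\sigma/3$\\
Theorem~\ref{main}, $\sigma=2$ & $\geq0$ & $\leq5$ & $\geq1/3$\\
Theorem~\ref{main}, $\sigma=2.01$ & $\geq-0.01$ & $\leq5.07$ & $\geq0.33$\\
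\hline
\end{tabular}
\end{table*}

Our aim is to control the critical behavior of the mixture at all compositions, without replicas or extrapolation. The main result is given in the last rows of Table~\ref{table}. We know of no earlier power-law upper bound on the critical magnetization of a classical 3D Ising ferromagnet with quenched disorder.

The tail may be arbitrarily weak. By Sak's criterion~\cite{Sak}, it should not change the universality class when $\sigma>2-\eta_{\rm SR}\approx1.964$, where $\eta_{\rm SR}$ is the short-range exponent. For $\sigma>2$ it also has a finite second moment. We use the criterion only to interpret the bounds, never in a proof.

Section~\ref{model} defines the model and states two theorems. Section~\ref{average} treats the disorder average for an arbitrary interaction. Section~\ref{exponents} derives the bounds on the exponents, and Sec.~\ref{concl} discusses their scope. The Appendices list the classical inequalities we use and prove a single-site estimate.

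\section{Model and analytical results}\label{model}

\subsection{Mixture of two Ising magnets}

Each site $x\in\mathbb Z^d$ carries a spin $S_x=\ell_x\tau_x$ with $\tau_x=\pm1$. The quenched lengths $\ell_x$ are independent, equal to $1$ with probability $c$ and to $s$ otherwise. We assume throughout that
\begin{equation}
0<c<1,\qquad 0\leq s<1 .
\end{equation}
The case $s>1$ reduces to this one on dividing all lengths by $s$. The case $s=0$ is site dilution.

In a finite set $\Lambda$ with free boundary conditions, the thermal average $\av{\cdot}_{\Lambda,h}$ has the weight
\begin{equation}\label{weight}
\exp\Big(\frac12\sum_{x,y\in\Lambda}K_{xy}S_xS_y+h\sum_{x\in\Lambda}S_x\Big).
\end{equation}
Here $h\geq0$ and $K_{xy}=\beta J_{x-y}$, with $J_x=J_{-x}\geq0$, $J_0=0$ and $|J|=\sum_xJ_x<\infty$. By the Griffiths inequalities (Appendix~\ref{classical}), correlations increase with $\Lambda$ to those of a limit $\av{\cdot}_h$. An overline denotes the disorder average.

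\subsection{Observables}

Put $M_B=\sum_{x\in B}S_x$ and
\begin{equation}
m_\Lambda=\frac{\overline{\av{M_\Lambda}_{\Lambda,h}}}{|\Lambda|},\qquad
m(\beta,h)=\overline{\av{S_0}_h}.
\end{equation}
Monotonicity in $\Lambda$ and stationarity of the disorder give $m_\Lambda\to m$ along cubes. The spontaneous magnetization is $m^*(\beta)=m(\beta,0^+)$, and $\beta_c=\inf\{\beta:m^*(\beta)>0\}$. For a cube $B$ of side $L$, the finite-size susceptibility is
\begin{equation}
\chi_L=L^{-d}\,\overline{\av{M_B^2}_0}.
\end{equation}
Reference~\cite{RDKH} sums the signs $\tau_x$ instead of the $S_x$. For $s>0$ this changes $m$ and $\chi_L$ by bounded factors only.

The exponents, when they exist, are defined by $\chi_L(\beta_c)=L^{2-\eta+o(1)}$, $m(\beta_c,h)=h^{1/\delta+o(1)}$ and $m^*(\beta_c+t)=t^{\beta_m+o(1)}$. The theorems below do not assume their existence.

We also need the pressure increment
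\begin{equation}\label{pressure}
p(h)=\lim_\Lambda\frac{\overline{\ln\av{e^{hM_\Lambda}}_{\Lambda,0}}}{|\Lambda|}=\int_0^h m(\beta,h')\,dh'.
\end{equation}
Since $m$ is increasing and concave in $h$,
\begin{equation}\label{pm}
\tfrac12hm\leq p(h)\leq hm\leq h .
\end{equation}

\subsection{Results}

Let $|x|$ denote the maximum norm.

\begin{theorem}\label{main}
Let $d/2<\sigma<d$ and $\kappa>0$, and suppose that
\begin{equation}\label{tail}
J_x\geq\kappa|x|^{-d-\sigma}\quad\text{for all }x\neq0.
\end{equation}
Then $0<\beta_c<\infty$, and there is a constant $C$ such that for all $L\geq1$, $h>0$ and $t>0$,
\begin{align}
\chi_L(\beta_c)&\leq CL^{\sigma},\label{eta}\\
m(\beta_c,h)&\leq Ch^{(d-\sigma)/(d+\sigma)},\label{delta}\\
m^*(\beta_c+t)&\leq Ct^{(d-\sigma)/d}.\label{beta}
\end{align}
In particular, $m^*$ vanishes at $\beta_c$ and is continuous there.
\end{theorem}

The disorder enters the proof through the next theorem, which does not require Eq.~(\ref{tail}).

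\begin{theorem}\label{general}
Let $J\geq0$ be summable and $0<\beta_1<\beta_2$. There are constants $C_1,C_2$ such that for all $\beta\in[\beta_1,\beta_2]$, all finite $B\subset\Lambda$ and all $0<h\leq1$,
\begin{align}
\overline{\av{M_B^4}_{\Lambda,0}}&\leq C_1\Big(\overline{\av{M_B^2}_{\Lambda,0}}\Big)^2,\label{fourth}\\
\partial_\beta m_\Lambda&\leq C_2\sqrt{m_\Lambda/h}.\label{harris}
\end{align}
\end{theorem}

The proof of Theorem~\ref{general} also applies to periodic boundary conditions. Equation~(\ref{fourth}) thus bounds the self-averaging cumulant $g_2=\overline{\av{M^2}^2}/\overline{\av{M^2}}{}^{\,2}-1$ by $C_1-1$ for all sizes.

Integrating Eq.~(\ref{harris}) and letting $\Lambda$ grow gives
\begin{equation}\label{integrated}
m(\beta+t,h)\leq2m(\beta,h)+\frac{C_2^2t^2}{2h}
\end{equation}
for $\beta,\beta+t\in[\beta_1,\beta_2]$. The choice $\beta=\beta_c$, $h=t^{2\delta/(\delta+1)}$ then yields
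\begin{equation}\label{harrisexp}
\beta_m(\delta+1)\geq2 .
\end{equation}
The pure 3D values give $\beta_m(\delta+1)=1.890$, so no nearest-neighbor mixture can have both of them. Equation~(\ref{harrisexp}) is a counterpart of Newman's inequality for percolation~\cite{Newman87}.

\section{Averaging over the spin lengths}\label{average}

This section proves Theorem~\ref{general}. Fix $\Lambda$, $\beta\in[\beta_1,\beta_2]$ and $h\in[0,1]$, and put $b=1+\beta_2|J|$. We allow arbitrary lengths $\ell\in[0,1]^\Lambda$, and write $Z(\ell)$ and $\av{\cdot}_\ell$ for the partition function and the average defined by Eq.~(\ref{weight}). Changing one length changes $\ln Z$ by at most $b$.

Throughout, $F$ is a polynomial in the $S_x$ with nonnegative coefficients. Both $Z(\ell)$ and $\av F_\ell$ increase with every length. The following estimate is proved in Appendix~\ref{single}.

\begin{lemma}\label{site}
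Let $\varphi(t)$ be the value of $\av F_\ell$ at $\ell_z=t$, with the other lengths fixed.

(i) For $0\leq t\leq t'\leq1$ we have $0\leq\varphi'(t)\leq e^{2b}\varphi'(t')$. Consequently, for $0\leq r<1$,
\begin{equation}\label{damage}
\varphi(1)-\varphi(0)\leq\frac{e^{2b}}{1-r}\,[\varphi(1)-\varphi(r)].
\end{equation}

(ii) If $F=M_\Lambda$, then $\varphi'(1)\leq2(1+b)[\varphi(1)-\varphi(0)]$.
\end{lemma}

\subsection{A random walk that shortens the spins}

We use a random-walk expansion in the spirit of Refs.~\cite{BFS,Aizenman82}, arranged so that it stays within the family of models with variable spin length. It starts from the identity
\begin{equation}
\sum_{S=\pm\ell}Sf(S)=\ell^2\int_0^1du\sum_{S=\pm u\ell}f'(S),
\end{equation}
known in probability as zero biasing~\cite{GR}. At site $x$ this gives
\begin{align}
\av{S_xF}_\ell={}&\ell_x^2\int_0^1du\,\frac{Z(\ell')}{Z(\ell)}\nonumber\\
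&\times\Big\langle\partial_xF+hF+\sum_yK_{xy}S_yF\Big\rangle_{\ell'},\label{step}
\end{align}
where $\partial_x=\partial/\partial S_x$, and $\ell'$ is $\ell$ with $\ell_x$ replaced by $u\ell_x$.

Now apply Eq.~(\ref{step}) repeatedly to its last term. This generates walks $\gamma=(x_0=x,x_1,\dots,x_n)$ with variables $u=(u_0,\dots,u_n)\in[0,1]^{n+1}$. Step $i$ multiplies the length at $x_i$ by $u_i$. Let $\ell^{(i)}$ be the lengths just before step $i$. The final lengths are $v\ell$, where $v_z$ is the product of the $u_i$ with $x_i=z$. With
\begin{equation}\label{rho}
\rho_\gamma(u,\ell)=\frac{Z(v\ell)}{Z(\ell)}\prod_{i=1}^{n}K_{x_{i-1}x_i}\prod_{i=0}^n\big(\ell^{(i)}_{x_i}\big)^2,
\end{equation}
we obtain
\begin{equation}\label{walk}
\av{S_xF}_\ell=\sum_{\gamma:\,x_0=x}\int du\,\rho_\gamma\,\av{\partial_{x_n}F+hF}_{v\ell}.
\end{equation}

To see that the iteration converges, note that $Z(v\ell)\leq Z(\ell)$, and that the $u$ integrals at a site visited $j$ times contribute at most $1/(2j-1)!!$. After $n$ iterations some site has been visited at least $n/|\Lambda|$ times. The remainder is therefore at most $b^n\sup|F|/\lceil n/|\Lambda|\rceil!$, which tends to zero.

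\subsection{Splitting the disorder into weak layers}

A walk favors samples in which the sites it visits are long, but it also shortens these sites. For weak disorder the second effect wins. To reach arbitrary $c$, we write
\begin{equation}
\ell_x=s+(1-s)\,\zeta^1_x\cdots\zeta^k_x .
\end{equation}
The $\zeta^j_x\in\{0,1\}$ are independent and vanish with probability $q=1-c^{1/k}$. We fix $k$ so large that
\begin{equation}\label{q}
q\leq e^{-3b}/4 .
\end{equation}
Let $\E_j$ denote the average over the layer $\zeta^j$, with the other layers fixed.

\begin{lemma}\label{decouple}
For every walk $\gamma$ and every $j$,
\begin{equation}
\E_j\!\int du\,\rho_\gamma\av F_{v\ell}\leq\Big(\E_j\!\int du\,\rho_\gamma\Big)\,\E_j\av F_\ell .
\end{equation}
\end{lemma}

This lemma plays the role of the van den Berg--Kesten inequality in percolation~\cite{BK}.

\begin{proof}
Let $A$ be the set of sites where all the other layers equal $1$. Under $\E_j$, a length in $A$ is $1$ with probability $1-q$ and $s$ otherwise, and a length outside $A$ is $s$. Put $\ell^+=1$ on $A$ and $\ell^+=s$ elsewhere. Let $\Gamma$ be the set of sites visited by $\gamma$.

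\textit{Unvisited sites.} The derivative
\[
\partial_{\ell_z}\ln Z(\ell)=h\av{\tau_z}_\ell+\sum_yK_{zy}\ell_y\av{\tau_z\tau_y}_\ell
\]
increases with all lengths. For $z\notin\Gamma$ we have $v_z=1$, so $Z(v\ell)/Z(\ell)$ decreases with $\ell_z$, and so does $\rho_\gamma$. In contrast, $\av F_{v\ell}$ increases with $\ell_z$.

Let $f(v)$ be the mean of $\av F$ when the lengths on $\Gamma$ are $v\ell^+$ and the others are distributed according to $\E_j$. It is an increasing function of $v$ and does not depend on $\zeta^j$. We bound $\ell\leq\ell^+$ on $\Gamma$ inside $\av F_{v\ell}$, and apply the Harris inequality for product measures to the variables outside $\Gamma$. This gives
\begin{equation}\label{off}
\E_j\!\int du\,\rho_\gamma\av F_{v\ell}\leq\E_j\!\int du\,\rho_\gamma f(v).
\end{equation}

\textit{Visited sites.} Fix $\ell$. Unless $\rho_\gamma$ vanishes identically, normalize it to a probability density for $u$. For $z\in\Gamma$, let $u^*_z$ be the variable of the last visit to $z$, so that $v_z\leq u_z^*$. This variable enters Eq.~(\ref{rho}) only through $Z(v\ell)$. Given all the other $u_i$, its density therefore varies by a factor of at most $e^b$, and $u^*_z\leq1/2$ has conditional probability at least $q_0=e^{-b}/2$.

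It follows that $(v_z)_{z\in\Gamma}$ is stochastically dominated by independent variables $U_z$, equal to $1/2$ with probability $q_0$ and to $1$ otherwise. Hence
\begin{equation}\label{on}
\int du\,\rho_\gamma f(v)\leq\E f(U)\int du\,\rho_\gamma .
\end{equation}

\textit{Restoring the disorder.} It remains to show that $\E f(U)\leq\E_j\av F_\ell$. Replace the lengths $U_z\ell^+_z$, one site at a time, by independent lengths drawn from $\E_j$. For $z\notin A$ this does not decrease the length. For $z\in A$, conditionally on all other lengths, it changes the mean by
\[
q_0[\varphi(1)-\varphi(1/2)]-q[\varphi(1)-\varphi(s)].
\]
This is nonnegative by Eq.~(\ref{damage}) with $r=1/2$ and by Eq.~(\ref{q}). Together with Eqs.~(\ref{off}) and (\ref{on}), this proves the lemma.
\end{proof}

\subsection{The fourth moment}

Let $h=0$ and $X=\av{M_B^2}_\ell$. Equation~(\ref{walk}) with $F=M_B$ shows that $X$ is the total weight of the walks that begin and end in $B$. Taking $F=M_B^3$ and using Lemma~\ref{decouple}, we find
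\begin{equation}\label{onelayer}
\E_jX^2\leq\E_j\av{M_B^4}_\ell\leq3(\E_jX)^2 .
\end{equation}
Put $X_j=\E_1\cdots\E_jX$. Minkowski's inequality and Eq.~(\ref{onelayer}) give
\[
(\E_{j+1}X_j^2)^{1/2}\leq\E_1\cdots\E_j(\E_{j+1}X^2)^{1/2}\leq\sqrt3\,X_{j+1}.
\]
Hence $\overline{\av{M_B^4}}\leq3\overline{X_1^2}\leq3^kX_k^2$. Since $X_k=\overline X$, this is Eq.~(\ref{fourth}) with $C_1=3^k$.

\subsection{The temperature derivative}

Let $0<h\leq1$ and $M=M_\Lambda$. Equation~(\ref{walk}) with $F=1$ shows that the total weight of all walks is $\av M/h$. Taking $F=M$ and using Lemma~\ref{decouple}, we obtain
\[
\E_1\av{M^2}\leq\frac{\E_1\av M}{h}\,\big(1+h\,\E_1\av M\big).
\]
Since $\av M^2\leq\av{M^2}$, the variance over the first layer satisfies
\begin{equation}\label{var}
\operatorname{Var}_1\av M\leq\E_1\av M/h .
\end{equation}

As in Ref.~\cite{CCFS}, we now bound the response to the disorder by its fluctuations. Let $\Delta_z=\varphi(1)-\varphi(s)$ for $F=M$. This quantity does not depend on the variables at $z$. With $A$ defined as above for $j=1$, the covariance of $\av M$ and $\sum_{z\in A}\zeta^1_z$ under $\E_1$ is $q(1-q)\sum_{z\in A}\E_1\Delta_z$. The Cauchy--Schwarz inequality and Eq.~(\ref{var}) give
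\[
\sum_{z\in A}\E_1\Delta_z\leq\Big[\frac{|\Lambda|\,\E_1\av M}{q(1-q)h}\Big]^{1/2}.
\]
The event $z\in A$ has probability at least $c$ and is independent of $\Delta_z$. Averaging over the other layers, we get
\begin{equation}\label{sumdelta}
\frac{c}{|\Lambda|}\sum_z\overline{\Delta_z}\leq\Big[\frac{m_\Lambda}{q(1-q)h}\Big]^{1/2}.
\end{equation}

To pass from composition to temperature, write $\av{\cdot\,;\cdot}$ for the thermal covariance and note that
\[
\ell_z\partial_{\ell_z}\av M=\av{S_z}+h\av{M;S_z}+\sum_yK_{zy}\av{M;S_zS_y}.
\]
All terms are nonnegative, and the last one sums over $z$ to $2\beta\,\partial_\beta\av M$. Both parts of Lemma~\ref{site} together give
\[
\ell_z\varphi'(\ell_z)\leq e^{2b}\varphi'(1)\leq\frac{2(1+b)e^{4b}}{1-s}\,\Delta_z .
\]
Thus $\beta\,\partial_\beta\av M\leq(1+b)e^{4b}(1-s)^{-1}\sum_z\Delta_z$. With Eq.~(\ref{sumdelta}), this proves Eq.~(\ref{harris}) and completes the proof of Theorem~\ref{general}.

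\section{Critical exponents}\label{exponents}

This section proves Theorem~\ref{main}. Block sides $L$ are powers of two, and
\begin{equation}
g=g_L=\beta\kappa L^{-d-\sigma}.
\end{equation}
By Eq.~(\ref{tail}), $K_{xy}\geq g$ for distinct sites of a block $B$ of side $L$. Dividing the weight~(\ref{weight}) by $e^{gM_B^2/2}$ therefore leaves a ferromagnet.

\subsection{Susceptibility}\label{susc}

We use a recursion over block sizes of the kind introduced by Dyson~\cite{Dyson}. Take $h=0$, a fixed sample and a finite $\Lambda\supset B$. Let
\[
\Phi=gM_B+\sqrt g\,\mathcal N,
\]
where $\mathcal N$ is an independent standard Gaussian variable, included in $\av\cdot$. Given $\Phi$, the spins form the ferromagnet with $e^{gM_B^2/2}$ removed, in a field $\Phi$ on $B$.

Divide $B$ into $2^d$ blocks of side $L/2$, with magnetizations $M_i$, and let $\mu_i=\av{M_i|\Phi}$. By the Griffiths inequalities and spin-flip symmetry, all the $\mu_i$ have the sign of $\Phi$, and the conditional covariances of the $M_i$ are nonnegative. A conditional mean minimizes the mean square error, so
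\begin{align*}
\sum_i\av{(M_i-\mu_i)^2}&\leq\big\langle(M_B-\av{M_B|\Phi})^2\big\rangle\\
&\leq\av{(M_B-\Phi/g)^2}=1/g .
\end{align*}
The common sign gives $\sum_i|\mu_i|=|\av{M_B|\Phi}|$. Therefore
\begin{equation}
\sum_i\av{|M_i|}\leq\av{|M_B|}+2^{d/2}g^{-1/2}.
\end{equation}
Let $\Lambda$ grow and average over the disorder. The quantity $a(L)=L^{-d}\,\overline{\av{|M_B|}_0}$ then obeys
\begin{equation}\label{rec}
a(L/2)\leq a(L)+2^{d/2}(\beta\kappa)^{-1/2}L^{-(d-\sigma)/2}.
\end{equation}

By symmetry and Jensen's inequality, $h\av{|M_B|}_0\leq\ln2+\ln\av{e^{hM_B}}_0$. Cutting the couplings between $B$ and its complement changes the right side by $o(L^d)$, because $J$ is summable. Hence $\limsup_La(L)\leq p(h)/h\leq m(\beta,h)$ for every $h>0$. Whenever $m^*(\beta)=0$, we may thus sum Eq.~(\ref{rec}) over all larger scales. Since $\sigma<d$, this gives
\begin{equation}\label{first}
a(L)\leq C_0(\beta\kappa)^{-1/2}L^{-(d-\sigma)/2},
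\end{equation}
with $C_0$ depending only on $d$ and $\sigma$.

As $a(1)\geq c$, Eq.~(\ref{first}) fails for large $\beta$, so $\beta_c<\infty$. Equation~(\ref{step}) with $F=1$ gives $\av{S_x}\leq h+\sum_yK_{xy}\av{S_y}$. Thus $m\leq h/(1-\beta|J|)$ when $\beta|J|<1$, so $\beta_c>0$. From now on we use Theorem~\ref{general} with $\beta_1=\beta_c/2$ and $\beta_2=\beta_c+1$.

H\"older's inequality gives
\[
\overline{\av{M_B^2}}\leq\overline{\av{|M_B|}}^{\,2/3}\;\overline{\av{M_B^4}}^{\,1/3}.
\]
With Eq.~(\ref{fourth}), this yields $\overline{\av{M_B^2}}\leq C_1\overline{\av{|M_B|}}{}^{\,2}$. By Eq.~(\ref{first}),
\begin{equation}\label{second}
g_L\,\overline{\av{M_B^2}_0}\leq C_3\equiv C_1C_0^2
\end{equation}
for $\beta_c/2\leq\beta<\beta_c$.

The same bound holds in each finite $\Lambda$, where it extends to $\beta_c$ by continuity. Letting $\Lambda$ grow proves Eq.~(\ref{second}) at $\beta_c$. This is Eq.~(\ref{eta}) for powers of two. Other values of $L$ follow because $\av{M_B^2}$ increases with $B$.

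\subsection{Critical isotherm}

Set $\beta=\beta_c$. We compare the model with a mean-field theory for the block magnetizations, and show that the pressure of this theory grows with the field at least with the Landau power $4/3$.

Let $\Lambda$ be a cube made of $N$ blocks of side $L$, with magnetizations $M_1,\dots,M_N$. Fix a sample. Let $\av\cdot'$ be the zero-field ferromagnet obtained by removing $e^{gM_i^2/2}$ from every block. For $H\in\mathbb R^N$, define
\begin{align}
P(H)&=\ln\big\langle e^{\sum_iH_iM_i}\big\rangle',\\
G(h)&=\ln\big\langle e^{\sum_i(gM_i^2/2+hM_i)}\big\rangle',\\
Y(h)&=\max_H\Big[P(H)-\frac{\|H\|^2}{2g}+\frac hg\sum_iH_i\Big].
\end{align}
The norm is Euclidean, and the maximum exists because $P$ grows at most linearly. By the definitions and Jensen's inequality,
\begin{align}
G(h)-G(0)&=\ln\av{e^{hM_\Lambda}}_{\Lambda,0},\label{Gh}\\
0\leq G(0)&\leq\frac g2\sum_i\av{M_i^2}_{\Lambda,0}.\label{G0}
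\end{align}

\begin{lemma}\label{laplace}
For $h\geq0$,
\begin{equation*}
0\leq G(h)-Y(h)+\frac{Nh^2}{2g}\leq\sum_i\ln\big(3+3\sqrt g\,\av{|M_i|}_{\Lambda,h}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\mathbf h=(h,\dots,h)$ and $W(\Phi)=P(\Phi+\mathbf h)-\|\Phi\|^2/2g$. Then $\max W=Y(h)-Nh^2/2g$, and
\[
e^{G(h)}=(2\pi g)^{-N/2}\int d\Phi\,e^{W(\Phi)} .
\]
Write $\Phi=\Phi_0+\Psi$, where $\Phi_0$ maximizes $W$, and regard the integral as an average over centered Gaussian variables $\Psi_i$ of variance $g$. Jensen's inequality and the convexity of $P$ give $G(h)\geq W(\Phi_0)$, which is the lower bound.

The normalized density proportional to $e^W$ is the law of $\Phi_i=gM_i+\sqrt g\,\mathcal N_i$ under $\av\cdot_{\Lambda,h}$. If $\mathcal S$ is its differential entropy, then
\[
G(h)=\av W+\mathcal S-\tfrac N2\ln(2\pi g).
\]
Entropy is subadditive, and the two-sided exponential law maximizes it at fixed $\av{|\Phi_i|}$. Hence $\mathcal S\leq\sum_i\ln(2e\av{|\Phi_i|})$. The upper bound follows from $\av W\leq\max W$, $\av{|\Phi_i|}\leq g\av{|M_i|}+\sqrt g$ and $2e/\sqrt{2\pi}<3$.
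\end{proof}

\begin{lemma}\label{landau}
For $h\geq0$ and $\lambda\geq3$,
\begin{equation}
Y(\lambda h)\geq(\lambda/3)^{4/3}\,[Y(h)-5Y(0)].
\end{equation}
\end{lemma}

\begin{proof}
All moments of $\av\cdot'$ are nonnegative, so replacing each $H_i$ by $|H_i|$ does not decrease $P$. We can therefore choose a maximizer $H$ for $Y(h)$ with all $H_i\geq0$. For $t\geq0$, put
\[
f(t)=\frac{t\|H\|^2}{2g}-P(\sqrt t\,H),\qquad y=\frac hg\sum_iH_i\geq0 .
\]
Then $f(0)=0$, $f\geq-Y(0)$ and $Y(h)=y-f(1)$. The trial value $H=0$ shows that $Y\geq0$. Consequently
\[
f(1)\leq y,\qquad y\geq Y(h)-Y(0).
\]

The Lee--Yang theorem gives $P(\sqrt t\,H)=\sum_j\ln(1+t/\alpha_j^2)$ with real $\alpha_j$, so $f'''\leq0$. For $T\geq1$, the function $f$ thus lies below its quadratic interpolant at the points $0$, $1/2$ and $1$:
\begin{align*}
f(T)&\leq T(2T-1)f(1)-4T(T-1)f(1/2)\\
&\leq T^2[2y+4Y(0)].
\end{align*}
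Choose $T=(\lambda/3)^{2/3}$, so that $\lambda\sqrt T=3T^2$. The trial field $\sqrt T\,H$ gives
\[
Y(\lambda h)\geq3T^2y-f(T)\geq T^2[y-4Y(0)].
\]
The lower bound on $y$ completes the proof.
\end{proof}

We now combine the lemmas. Since $|M_i|-M_i$ is a decreasing function of the spins, the FKG inequality gives
\[
\av{|M_i|}_{\Lambda,h}\leq\av{M_i}_{\Lambda,h}+\av{|M_i|}_{\Lambda,0}.
\]
By Eq.~(\ref{second}), the last term has disorder average at most $\sqrt{C_3/g}$. Lemma~\ref{laplace} and Eqs.~(\ref{second}) and (\ref{G0}) also give $\overline{Y(0)}\leq\overline{G(0)}\leq NC_3/2$.

In Lemma~\ref{landau}, bound $Y(\lambda h)$ from above and $Y(h)$ from below by Lemma~\ref{laplace}. Average over the disorder, using the concavity of the logarithm, then divide by $N$ and let $N\to\infty$. Equations~(\ref{pressure}) and (\ref{Gh}) give
\begin{align}
L^dp(h)\leq{}&\Big(\frac3\lambda\Big)^{4/3}\Big[L^dp(\lambda h)+\frac{C_3}2+\frac{\lambda^2h^2}{2g}\Big]+\frac{5C_3}2\nonumber\\
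&+\ln\big[3+3\sqrt{C_3}+3\sqrt g\,L^dm(\beta_c,h)\big].\label{comb}
\end{align}

Let $h\leq h_0=\sqrt{\beta_c\kappa}$, and choose $L$ so that $h^2\leq g_L<2^{d+\sigma}h^2$. Put
\[
\theta=\frac{2d}{d+\sigma},\qquad R(h)=\frac{p(h)}{h^\theta}.
\]
The assumption $d/2<\sigma<d$ means that $1<\theta<4/3$. The product $L^dh^\theta$ lies between two positive constants. By Eq.~(\ref{pm}), $\sqrt g\,L^dm$ is at most a constant times $R(h)$. Equation~(\ref{comb}) therefore implies
\[
R(h)\leq3^{4/3}\lambda^{\theta-4/3}R(\lambda h)+C_\lambda+C\ln[1+R(h)].
\]
Fix $\lambda\geq3$ so large that $3^{4/3}\lambda^{\theta-4/3}\leq1/4$. The logarithmic term is at most $R(h)/2$ plus a constant. Hence
\begin{equation}\label{contract}
R(h)\leq\tfrac12R(\lambda h)+C_4\qquad(0<h\leq h_0).
\end{equation}
For $h>h_0$, Eq.~(\ref{pm}) gives $R(h)\leq h_0^{1-\theta}$. Iterating Eq.~(\ref{contract}) until the field exceeds $h_0$ shows that $R\leq h_0^{1-\theta}+2C_4$ everywhere. Finally, $m\leq2p(h)/h=2R(h)h^{\theta-1}$, which is Eq.~(\ref{delta}).

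\subsection{Spontaneous magnetization}

For $0<t\leq1$ and $0<h\leq1$, Eqs.~(\ref{delta}) and (\ref{integrated}) give
\[
m^*(\beta_c+t)\leq m(\beta_c+t,h)\leq C\big[h^{(d-\sigma)/(d+\sigma)}+t^2/h\big].
\]
At $h=t^{(d+\sigma)/d}$, both terms in the bracket equal $t^{(d-\sigma)/d}$. This proves Eq.~(\ref{beta}) for $t\leq1$. For $t>1$ it follows from $m^*\leq1$. The proof of Theorem~\ref{main} is complete.

\section{Conclusions}\label{concl}

With an arbitrarily weak tail $r^{-3-\sigma}$, $3/2<\sigma<3$, every 3D mixture of two Ising magnets has a continuous transition and obeys the three power-law bounds of Theorem~\ref{main}. The powers do not depend on $s$ or $c$, and they are the same for a magnetic admixture and for vacancies. Only the constants depend on the composition.

For $\sigma\leq2.02$, the bound on $\beta_m$ exceeds the accepted value for the pure 3D Ising model. This range includes interactions with a finite second moment. For them, any concentration of a second magnetic species gives an order-parameter exponent different from that value, however long the crossover. Near $\sigma=2$, the bounds on $\delta$ and $\beta_m$ are within about $4\%$ and $6\%$ of the numerical values for the diluted class. For $3/2<\sigma<2-\eta_{\rm SR}$, the predicted exponents are $\eta=2-\sigma$ and $\delta=(3+\sigma)/(3-\sigma)$~\cite{FMN,Sak}, so Eqs.~(\ref{eta}) and (\ref{delta}) should be optimal there.

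Two questions remain open. First, our results are inequalities. They do not prove that the exponents of the mixture equal those of the diluted model, and the evidence for this is still that of Refs.~\cite{Dudka23,RDKH}. Second, the constants in Theorem~\ref{main} diverge as $\kappa\to0$. For the strictly nearest-neighbor mixture we have proved Theorem~\ref{general} and Eq.~(\ref{harrisexp}), but neither continuity nor the explicit bounds.

\appendix

\section{Classical inequalities}\label{classical}

Items 1--4 concern finite Ising models with nonnegative pair couplings and nonnegative fields, which may vary in space. They apply to Eq.~(\ref{weight}), whose couplings and fields for the signs are $K_{xy}\ell_x\ell_y$ and $h\ell_x$. We write $\tau_D=\prod_{x\in D}\tau_x$.
\begin{enumerate}
\item \textit{Griffiths}~\cite{Griffiths,Ginibre}: $\av{\tau_D}\geq0$ and $\av{\tau_D;\tau_E}\geq0$. Hence $\av{\tau_D}$ increases with all couplings and fields.
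\item \textit{GHS}~\cite{GHS}: $\av{\tau_x}$ is concave under a common rescaling of the fields.
\item \textit{FKG}~\cite{FKG}: increasing functions of the spins have nonnegative covariance. Their means therefore increase with the fields.
\item \textit{Lee--Yang}~\cite{LY,Newman75}: in zero field, if $X=\sum_xa_x\tau_x$ with all $a_x\geq0$, then $\av{e^{zX}}=\prod_j(1+z^2/\alpha_j^2)$, with real $\alpha_j$ and $\sum_j\alpha_j^{-2}<\infty$. There is no Gaussian factor because $X$ is bounded.
\item \textit{Harris}~\cite{Harris60}: under a product measure, an increasing function and a decreasing function have nonpositive covariance.
\end{enumerate}

\section{Dependence on a single spin length}\label{single}

We prove Lemma~\ref{site}. Let $X=h+\sum_yK_{zy}S_y$, so that $|X|\leq b$, and let $Z(t)$ be the partition function at $\ell_z=t$.

\textit{Part (i).} By linearity it suffices to take $\varphi(t)=t^n\av{\tau_D}$. Then
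\[
\varphi'(t)=nt^{n-1}\av{\tau_D}+t^n\av{\tau_D;\tau_zX}.
\]
Write the exponent in Eq.~(\ref{weight}) as $\sum_ek_e\tau_e$, where $e$ runs over pairs and single sites. Following Ginibre~\cite{Ginibre}, introduce a second copy $\tau\omega$ of the signs. This gives
\[
Z^2\av{\tau_D;\tau_E}=\sum_\omega(1-\omega_E)\sum_\tau\tau_D\tau_E\,e^{\sum_ek_e(1+\omega_e)\tau_e},
\]
which is a power series in the $k_e$ with nonnegative coefficients. The same is true of $Z^2\av{\tau_D}$. Thus $Z(t)^2\varphi'(t)$ is nonnegative and increasing in $t$. Since $Z(t')\leq e^bZ(t)$, the first claim follows.

The mean slope of $\varphi$ on $[0,r]$ is then at most $e^{2b}$ times its mean slope on $[r,1]$. This gives Eq.~(\ref{damage}).

\textit{Part (ii).} All averages are now taken at $\ell_z=0$, and $M'=\sum_{y\neq z}S_y$. Summing over $\tau_z$ gives
\begin{align*}
\varphi(t)-\varphi(0)&=Q(t)/\av{\cosh tX},\\
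Q(t)&=t\av{\sinh tX}+\av{M';\cosh tX}.
\end{align*}
Here $Q\geq0$ and the denominator increases with $t$. It is therefore enough to show that $Q'(1)\leq2(1+b)Q(1)$.

Following Lebowitz~\cite{Lebowitz}, take an independent copy $\tilde S$ of the spins. Put $X_\pm=(X\pm\tilde X)/2$ and $T=(M'-\tilde M')/2$. Then
\[
\av{M';\cosh tX}=2\av{T\sinh(tX_-)\sinh(tX_+)}.
\]
Condition on the set of sites where the signs of the two copies differ. The spins on this set form a zero-field ferromagnet with couplings $2K$, and $T$ and $X_-$ are nonnegative linear combinations of them. The remaining spins form an independent ferromagnet in the field $2h$, and $X_+$ is $h$ plus a nonnegative linear combination of them.

Hence $Q(t)$ is a sum of products of two factors, with nonnegative weights that do not depend on $t$. Each factor $f(t)$ is one of
\[
t,\quad\av{\sinh tX},\quad\av{\sinh tX_+},\quad\av{T\sinh tX_-},
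\]
where the last two averages are conditional.

Let $\psi$ be odd and increasing on $[-b,b]$. The FKG inequality gives $\av{T\psi(X_-)}\geq0$, because $\av T=0$. It also gives $\av{\psi(X)}\geq\av{\psi(X-h)}\geq0$, because $\psi(X-h)$ is increasing and has mean zero in zero field. The same argument applies to $X_+$.

We use this for $\psi(x)=\sinh x$ and for
\[
\psi(x)=(1+b)\sinh x-x\cosh x,
\]
whose derivative $b\cosh x-x\sinh x$ is nonnegative on $[-b,b]$. Every factor then satisfies $f(1)\geq0$ and $f'(1)\leq(1+b)f(1)$. The product rule gives $Q'(1)\leq2(1+b)Q(1)$, as required.

\end{document}
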